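\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fr}{Fr}

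\begin{document}

\title[Supersingular Weierstrass $K3$ surfaces]{Rational curves in the smooth locus of supersingular Weierstrass $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a supersingular Weierstrass $K3$ surface in characteristic $p\ge 5$, any number of general points can be joined by a complete rational curve that avoids the singular points of the surface.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$.
\par\medskip
By a \emph{supersingular} $K3$ surface we mean a $K3$ surface $X$ whose N\'eron--Severi lattice $\NS(X)$ has rank $22$. This lattice then has discriminant $-p^{2\sigma}$ with $1\le\sigma\le 10$, and $\sigma$ is known as the \emph{Artin invariant}~\cite{Ar}. By an argument of Shioda~\cite{Sh1}, a $K3$ surface dominated by a ruled surface is supersingular. In the other direction there is the following conjecture of Artin and Shioda.
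\begin{conjecture}\label{conj}
A $K3$ surface of Picard number $22$ is unirational.
\end{conjecture}
Zou~\cite{Zou} has recently proved this for $\sigma\le 9$. We have not been able to settle the case $\sigma=10$, which remains open in odd characteristic. What we prove is a stronger statement in the range $\sigma\le 9$, which depends on the projective model and not only on the function field.

A \emph{normal $K3$ surface} is a normal projective surface $Y$ whose minimal resolution is a $K3$ surface. One may ask whether the rational curves predicted by Conjecture~\ref{conj} can be found inside the smooth locus $Y_\reg$. This can fail. Let $A$ be a supersingular abelian surface in odd characteristic. Then $A/\{\pm1\}$ is unirational~\cite{Sh2}, but its smooth locus contains no complete rational curve, because such a curve would lift to $A$.
\par\medskip
In the rest of the paper $p\ge 5$. A \emph{Weierstrass $K3$ surface} is a Weierstrass fibration $\pi:W\to\P^1$,
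$$
y^2=x^3+a(u)\,x+b(u)\qquad(a\in H^0(\P^1,\OO(8)),\;\; b\in H^0(\P^1,\OO(12))),
$$
with at worst rational double points. We write $X$ for its minimal resolution, and call $W$ supersingular when $X$ is. Let $G\subset W_\reg$ be the open set on which $\pi$ is smooth. It is the identity component of the N\'eron model of the generic fibre. Recall that a morphism $f:\P^1\to S$ to a smooth variety is \emph{very free} if $f^*T_S$ is ample.
\begin{theorem}\label{thm:main}
Let $W$ be a supersingular Weierstrass $K3$ surface in characteristic $p\ge5$. Then there exist a smooth projective rational surface $S$ and a surjective morphism $\rho:S\to W$ such that $\rho^{-1}(G)$ contains a very free rational curve.
\end{theorem}
Composing a very free curve with a cover $\P^1\to\P^1$ of large degree and deforming it, we obtain complete rational curves in $\rho^{-1}(G)$ through any prescribed number of general points. Now let $Y$ be a normal $K3$ surface with an elliptic fibration and a section contained in $Y_\reg$. The exceptional curves of the resolution of $Y$ are fibre components disjoint from the section, so the open set $G$ of the associated Weierstrass model lies in $Y_\reg$. Together with Shioda's result, this gives:
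\begin{corollary}\label{cor:main}
Let $Y$ be a normal $K3$ surface in characteristic $p\ge 5$ having an elliptic fibration with a section contained in $Y_\reg$. The following are equivalent.
\begin{itemize}
\item[(i)] The minimal resolution of $Y$ is supersingular.
\item[(ii)] A general point of $Y$ lies on a complete rational curve contained in $Y_\reg$.
\item[(iii)] For every $m$, there is an irreducible complete rational curve in $Y_\reg$ through $m$ general points of $Y$.
\end{itemize}
\end{corollary}
For example, let $A$ be a product of two supersingular elliptic curves. Its Kummer surface has a Weierstrass model with singularities $4D_4$. The smooth locus of this model is rationally connected, in contrast with that of the model $A/\{\pm1\}$ with singularities $16A_1$.
\par\medskip
Before~\cite{Zou}, Conjecture~\ref{conj} was known (i) for $p=2$, and for $p=3$ with $\sigma\le6$, by Rudakov and Shafarevich~\cite{RS1},~\cite{RS2}; (ii) for odd $p$ with $\sigma\le2$, by Ogus~\cite{Og} and Shioda~\cite{Sh2}; and (iii) for $p=5$ with $\sigma\le 3$, by Pho and Shimada~\cite{PS}, who used normal $K3$ surfaces with singularities $5A_4$. Liedtke~\cite{Li} proposed a general proof based on moving torsors, but Bragg and Lieblich~\cite{BL2} showed that the inseparable multisections it requires usually do not exist. In characteristic $0$, rational curves in smooth loci have been studied for varieties of Fano type; see Keel and McKernan~\cite{KM} and Chen and Tseng~\cite{CT}.

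For $p\ge5$, a supersingular $K3$ surface has a Weierstrass model exactly when $\sigma\le9$ (see~\cite[Section~2]{Zou}). Hence Theorem~\ref{thm:main} contains Zou's theorem in these characteristics, and our proof does not use it. Conversely, when $\pi$ is semistable, Theorem~\ref{thm:main} can be deduced from Zou's theorem by composing a parametrization with multiplication by a suitable integer. That argument does not extend to additive fibres. For instance, the central component of a fibre of type $\mathrm I_0^*$ is preserved by every nonzero multiplication map. The new content of the theorem is thus the case of additive fibres, which includes all singularities of types $D$ and $E$.
\par\medskip
We use the family of torsors under $G$ parametrized by an affine line. It goes back to Artin~\cite{Ar} and was developed in~\cite{Li} and~\cite{BL1}. The idea of sending rational curves from these torsors to $W$ by multiplication by $p$ is due to Zou, whose curves are multisections of the individual torsors. Ours are transverse to the torsors. In Section~\ref{sec:twists} we show that, on the total space of the family, multiplication by $p$ has rational fibres, and that these fibres are displaced by a translation belonging to a second elliptic fibration. In Section~\ref{sec:proof} we deduce the theorem. To control the point at infinity of these curves, we need to know how the family degenerates at the end of the affine line. This is treated in Section~\ref{sec:infinity}.

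\section{Twists of a Weierstrass $K3$ surface}\label{sec:twists}
We fix a supersingular Weierstrass $K3$ surface $W$. We put $K=k(u)$, and denote by $E/K$ the generic fibre, by $O$ the zero section and by $F$ the class of a fibre. The group scheme $G$ acts on $W$ and on $X$ by translations, and it is identified with $\Pic^0_{W/\P^1}$ and with $\Pic^0_{X/\P^1}$ (see~\cite[Section~9.5]{BLR}). Cohomology of finite flat group schemes is taken in the flat topology.

The following is contained in~\cite[Sections~2.1 and~2.2]{BL1}. There $T$ is the identity component of the group scheme representing the second cohomology of $X$ with coefficients in $\mu_p$, and $\alpha$ is the tautological class. Property (c) holds because the completion of $T$ is the formal Brauer group of $X$.
\begin{proposition}[Artin, Bragg--Lieblich]\label{prop:BL}
Let $T=\Spec k[t]$ be the additive group, with addition $m:T\times T\to T$. There is a class $\alpha\in H^2(X\times T,\mu_p)$ with the following properties.
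\begin{itemize}
\item[(a)] It vanishes for $t=0$, and $m^*\alpha-\pr_1^*\alpha-\pr_2^*\alpha$ is pulled back from $T\times T$.
\item[(b)] For every algebraically closed field $\Omega\supset k$, the kernel of the induced homomorphism $T(\Omega)\to\Br(X_\Omega)$ is a finite subgroup of $T(k)$.
\item[(c)] The image of $\alpha$ in $H^2(X\times\Spec k[t]/(t^2),\Gm)$ is nonzero.
\end{itemize}
\end{proposition}
We represent $\alpha$ by a $\mu_p$-gerbe. The $p$-th power of an $\alpha$-twisted invertible sheaf is an ordinary invertible sheaf. Consider the relative Picard sheaf of $\alpha$-twisted invertible sheaves $L$ for the curve $X\times T\to\P^1\times T$. Let $\GG$ be the subsheaf on which $L^{\otimes p}$ has degree $0$ on every component of every geometric fibre.
\begin{proposition}\label{prop:torsor}
The sheaf $\GG$ is a torsor under $G$ over $\P^1\times T$, with $\GG_0=G$. The morphism
$$
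\varphi:\GG\to G,\qquad L\mapsto L^{\otimes p}
$$
satisfies $\varphi(L+x)=\varphi(L)+px$ for $x\in G$, and is multiplication by $p$ on $\GG_0$. Moreover:
\begin{itemize}
\item[(i)] for every algebraically closed field $\Omega\supset k$, the map $t\mapsto[\GG_t]$ is a homomorphism $T(\Omega)\to H^1(\Omega(u),E)$ whose kernel is a finite subgroup of $T(k)$;
\item[(ii)] the normal bundle of the curve $O\subset\GG_0$ in $\GG$ is $\OO(-1)^{\oplus2}$.
\end{itemize}
\end{proposition}
\begin{proof}
To see that $\GG$ is a torsor, we have to find sections locally near a closed point $(u,t)$. The Brauer group of the curve $X_u$ vanishes, so $X_u$ carries an $\alpha_t$-twisted invertible sheaf $L$. Let $\Theta$ be the normalization of a component of $X_u$. Up to sign, the degree of $L^{\otimes p}$ on $\Theta$ modulo $p$ is the restriction of $\alpha_t$ to $H^2(\Theta,\mu_p)=\Z/p$. This restriction is zero, because $T$ is connected and $\alpha_0=0$. After tensoring $L$ with an invertible sheaf on $X_u$, we may therefore assume that all these degrees are $0$. Deformations of $L$ are unobstructed since $H^2(X_u,\OO)=0$, and the condition on the degrees is open. Thus $\GG$ has a section on an \'etale neighbourhood of $(u,t)$. The assertions about $\varphi$ are clear.

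The map in (i) is a homomorphism by Proposition~\ref{prop:BL}(a). Suppose that $\GG_t$ has an $\Omega(u)$-point. Since $\Br(\Omega(u))=0$, there is then an $\alpha_t$-twisted invertible sheaf on the generic fibre. So the Brauer class of $\alpha_t$ is generically trivial, and hence trivial. Now (i) follows from Proposition~\ref{prop:BL}(b).

The normal bundle in (ii) is an extension of $\OO$ by $\OO(-2)$. If the extension were split, $O$ would extend to a section of $\GG$ over $\P^1\times\Spec k[t]/(t^2)$. The group $H^2(-,\Gm)$ of this scheme vanishes, so the section would come from an $\alpha$-twisted invertible sheaf on $X\times\Spec k[t]/(t^2)$. This contradicts Proposition~\ref{prop:BL}(c). The nonsplit extension is $\OO(-1)^{\oplus2}$.
\end{proof}
\begin{proposition}\label{prop:fibre}
The geometric generic fibre of $\varphi$ is irreducible. The normalization of its reduction is an affine line, on which $t$ is a nonconstant polynomial.
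\end{proposition}
\begin{proof}
Let $\kappa$ be an algebraic closure of $k(W)$, and let $\Gamma\subset\GG_K$ be the fibre of $\varphi$ over the origin of $E$. Since $E(\kappa)$ is divisible, the geometric generic fibre of $\varphi$ is a translate of $\Gamma_\kappa$. The scheme $\Gamma$ is an $E[p]$-torsor over $T_K$. A normal curve that is finite and purely inseparable over $\A^1_\kappa$ is again an affine line. This proves the assertion when $E$ is supersingular.

Suppose that $E$ is ordinary, and let $\Fr:E\to E^{(p)}$ be the relative Frobenius. Then $\Gamma$ is finite and radicial over $\Gamma'=\Gamma/\ker\Fr$, and $\Gamma'_\kappa$ is a $\Z/p$-torsor over $T_\kappa$. We write it as
$$
z^p-z=h(t),
$$
where all exponents occurring in $h\in\kappa[t]$ are prime to $p$. By Proposition~\ref{prop:BL}(a), the tensor product of twisted sheaves shows that the class of this torsor is additive. Hence $h(s+t)-h(s)-h(t)=r^p-r$ for some $r\in\kappa[s,t]$. If $\deg h\ge2$, the left side has degree $\deg h$, which is prime to $p$, and this is impossible. So $h=ct$ with $c\in\kappa$, and it remains to show that $c\ne0$.

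Assume that $c=0$. Then the connected component of $\Gamma'$ through the origin of $\GG_0/\ker\Fr$ is a section over $T_K$. Therefore $\GG_t/\ker\Fr$ has a $K$-point for every $t\in k$. Let $V\subset\P^1$ be the open set over which the fibres are smooth and ordinary. By properness, $\GG_t/\ker\Fr$ is trivial over $V$, so the class of $\GG_t|_V$ comes from $H^1(V,\ker\Fr)$. The group scheme $\ker\Fr$ becomes $\mu_p$ on a finite \'etale cover $V'\to V$ of degree prime to $p$. Thus $H^1(V,\ker\Fr)$ embeds in $H^1(V',\mu_p)$, which is finite by the Kummer sequence. This contradicts Proposition~\ref{prop:torsor}(i).
\end{proof}
\begin{remark}
The inequality $c\neq0$ reflects the absence of purely inseparable multisections on the generic torsor, for which see~\cite{BL2} and~\cite{Zou}.
\end{remark}
We now compactify $\GG$ by forming the twists
$$
\WW=\GG\times^GW\qquad\text{and}\qquad\XX=\GG\times^GX .
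$$
\'Etale locally on $\P^1\times T$, they are isomorphic to $W\times T$ and $X\times T$. In particular $\XX$ is smooth and proper over $T$, and $\GG$ is an open subset of $\WW$ whose complement has dimension $1$.

We have $\Pic^0_{\WW/\P^1\times T}=G\times T$. For a local section $x$ of $\GG$, the class of $p\,[x]-\varphi(x)$ in the relative Picard group of $\WW$ does not depend on $x$. Since $\Br(\P^1\times T)=0$, it comes from an invertible sheaf $\LL$ on $\WW$ of degree $p$ on the fibres. This sheaf is relatively ample, so $\WW$ is projective over $T$, and so is its resolution $\XX$. We normalize $\LL$ by
$$
\LL|_W=\OO_W(pF'),\qquad\text{where }F':=F+O .
$$
Note that $F'^2=0$ and $FF'=1$. In the same way, a section $P\in G(\P^1)$ gives an invertible sheaf $\NN_P$ on $\WW$. We normalize it so that its restriction $\nu_P\in P-O+\Z F$ to $W$ is orthogonal to $O$. The class $\nu_P$ is also orthogonal to $F$ and to the exceptional curves of $X\to W$, and $\nu_P^2<0$ if $P\ne O$.

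Translations act trivially on $R^1\pi_*\OO_W$ and on its dual. Hence every geometric fibre of $\XX\to T$ is a $K3$ surface. Let $\eta$ be the generic point of $T$. We use specialization at $t=0$ to regard $\NS(\XX_{\bar\eta})$ as a sublattice of $\NS(X)$. It contains $F$, $pF'$, the exceptional curves and all $\nu_P$, so $\XX_{\bar\eta}$ is supersingular. By Proposition~\ref{prop:torsor}(i), the generic torsor has order $p$, and therefore
\begin{equation}\label{eq:index}
DF\equiv0\pmod p\qquad\text{for all }D\in\NS(\XX_{\bar\eta}).
\end{equation}
\begin{proposition}\label{prop:g}
Suppose that $E(K)$ is infinite. Then $\WW$ has a birational automorphism $g$ over $T$, biregular on $\WW_\eta$, with the following properties.
\begin{itemize}
\item[(i)] There is a closed subset $Z\subset\GG$ of dimension $\le1$ such that $g$ restricts to a morphism $\GG\setminus Z\to\GG$.
\item[(ii)] The function $u\circ g$ is nonconstant on a general fibre of $\varphi$.
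\end{itemize}
\end{proposition}
\begin{proof}
We first show that $\LL$ is nef on $\XX_{\bar\eta}$. Since $\LL^2=0$ and $\LL F>0$, it is enough to exclude a $(-2)$-curve $D$ with $\LL D<0$. Such a curve is not a fibre component, because $\LL$ is relatively ample on $\WW$. So we can write
$$
D=aF+bF'+w,\qquad a<0<b,
$$
with $w$ in the negative-definite lattice $\langle F,O\rangle^\perp$. From $2ab+w^2=-2$ we get $DF=b=1$, which contradicts~\eqref{eq:index}. Thus $\LL$ is nef. It is primitive by~\eqref{eq:index}, since $\LL F=p$. Hence $h^0(\XX_\eta,\LL)=2$, and $\LL$ defines a second elliptic fibration
$$
\lambda:\XX_\eta\to\P^1_{k(t)}
$$
(see~\cite[Chapter~2]{Hu}). The exceptional curves of $\XX_\eta\to\WW_\eta$ lie in its fibres.

Choose $P\in G(\P^1)$ of infinite order. A $(-2)$-curve in a geometric fibre of $\lambda$ has class $bF'+w$, where $w$ is a root of $\langle F,O\rangle^\perp$. Such a root is a combination of exceptional curves of $X\to W$. Therefore $\NN_P$ has degree $0$ on every curve contained in a fibre of $\lambda$. Since $\NN_P^2<0$, no multiple of $\NN_P$ is represented by a divisor supported in fibres of $\lambda$. So $\NN_P$ gives a point of infinite order on the Jacobian of the generic fibre of $\lambda$. Translation by this point is an automorphism of $\XX_\eta$ over $k(t)$. Let $g$ be a positive power of it that maps every component of every geometric fibre of $\lambda$ to itself. Then $g$ descends to an automorphism of $\WW_\eta$.

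A translation of infinite order cannot preserve a divisor class of degree $p$ on a curve of genus one. Thus $g^*F\ne F$, and hence
\begin{equation}\label{eq:independent}
u\circ g\ \text{ is transcendental over }k(t,u).
\end{equation}

Each closed fibre of $\XX\to T$ is a $K3$ surface, and so it is not birationally ruled. A divisor that is exceptional over a smooth variety is birationally ruled. Therefore, as in Matsusaka and Mumford~\cite{MM}, $g$ maps each closed fibre birationally onto itself. It follows that $g$ sends every point of codimension $1$ of $\WW$ to a point of codimension $1$. All such points lie in $\GG$, and (i) is proved.

Let $g_0$ be the birational automorphism of $W=\WW_0$ induced by $g$. We claim that $u\circ g_0$ is algebraic over $k(u)$. Let $s_0,s_1$ be a basis of the free $k[t]$-module $H^0(\WW,\LL)$, so that we may take $\lambda=s_0/s_1$. The restrictions of $s_0$ and $s_1$ to $W$ are linearly independent. Let $I$ be the ideal of the curve $O$ in $\GG$. As $\LL$ has degree $-p$ on $O$, Proposition~\ref{prop:torsor}(ii) gives
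$$
(I^j/I^{j+1})\otimes\LL\;\cong\;\OO_{\P^1}(j-p)^{\oplus(j+1)} .
$$
These sheaves have no sections for $j<p$. So $s_0$ and $s_1$ vanish to order at least $p$ along $O$, and their restrictions to $W$ lie in $H^0(W,\OO_W(pF))$. Consequently $\lambda|_W$ is a nonconstant rational function of $u$. This function is invariant under $g_0$, which proves the claim.

Now suppose that (ii) fails. Then $u\circ g$ is algebraic over $\varphi^*k(W)$. By Proposition~\ref{prop:fibre} it is purely inseparable over that field, so
$$
(u\circ g)^q=h\circ\varphi
$$
for some $h\in k(W)$ and some power $q$ of $p$. Restricting to $t=0$, we find that $h\circ[p]=(u\circ g_0)^q$ is algebraic over $k(u)$. Hence so is $h$, and hence so is $u\circ g$. This contradicts~\eqref{eq:independent}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We begin with the case where $E(K)$ is infinite, and let $g$ be as in Proposition~\ref{prop:g}. Put
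$$
M:=\varphi^*k(W)\;\subset\;k(\WW).
$$
By Proposition~\ref{prop:fibre}, there is a unique place $v$ of $k(\WW)/M$ at which $t$ has a pole. Its residue field $\kappa(v)$ is finite and purely inseparable over $M$.
\begin{claim}\label{claim:infinity}
The valuation $v$ is invariant under $g$.
\end{claim}
The proof is given in the next section. Granting the claim, we see that $g$ acts on $\kappa(v)$. Hence $v$ is also trivial on $g^*M$, and $\kappa(v)$ is finite and purely inseparable over $g^*M$.

Over a perfect field the affine line has no nontrivial forms. By Proposition~\ref{prop:fibre}, there are therefore a smooth surface $B$, a dominant purely inseparable morphism $B\to G$, and a morphism
$$
\gamma:B\times\A^1\to\GG
$$
that maps each $\{b\}\times\A^1$ finitely onto the fibre of $\varphi$ over the image of $b$. The valuation of $B\times\{\infty\}$ restricts to a multiple of $v$. Since $\varphi(Z)$ has dimension $\le1$, we can shrink $B$ so that the image of $\gamma$ misses $Z$. After shrinking $B$ again, the morphism $\varphi\circ g\circ\gamma:B\times\A^1\to G$ extends to
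$$
\Psi:B\times\P^1\to W.
$$
By the preceding paragraph, the map $\beta(b):=\Psi(b,\infty)$ is dominant and purely inseparable. Using also Proposition~\ref{prop:g}(ii), we may thus assume the following.
\begin{itemize}
\item[(a)] The morphism $\beta$ is a finite bijection from $B$ onto a dense open subset $V$ of $G$.
\item[(b)] For each $b\in B$, the image $D_b:=\Psi(\{b\}\times\P^1)$ is a complete rational curve contained in $G$, and it dominates the base of $\pi$.
\end{itemize}

Fix $b_0\in B$ and a section $P\in G(\P^1)$ of infinite order. Let $C_n\subset G$ be the translate of $D_{b_0}$ by $nP$. The section $-nP$ has class $O-n\nu_P-\frac12n^2\nu_P^2F$. Hence
$$
C_nO=D_{b_0}O-n\,D_{b_0}\nu_P-\tfrac12n^2\nu_P^2\,D_{b_0}F,
$$
and this tends to infinity with $n$. On the other hand, the curves $D_b$ have bounded degree. So we can choose $n$ such that the complete rational curve $C:=C_n$ meets $V$ and is different from every $D_b$.

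By (a), the normalization $R$ of the reduced curve $\beta^{-1}(C\cap V)$ is an open subset of $\P^1$. Consider the morphism $R\times\P^1\to G$ induced by $\Psi$. The closure of its image is irreducible and contains both $C$ and some $D_b$, so the morphism is dominant. By blowing up points of $\P^1\times\P^1$ outside $R\times\P^1$, we obtain a smooth projective rational surface $S$ and a surjective morphism $\rho:S\to W$.

Let $\Phi$ be the class of a fibre of the first projection $S\to\P^1$, and let $\Sigma$ be the closure of $R\times\{\infty\}$. Since $\rho(\Sigma)=C$, the open set $\rho^{-1}(G)$ contains the whole section $\Sigma$. It also contains the fibres over $R$. For large $N$, the linear system $|\Sigma+N\Phi|$ has no base points, because $H^1(S,\OO_S(N\Phi))=0$ and $\Sigma^2+N\ge0$. A general member contains no component of a reducible fibre. It contains no smooth fibre either, since containing a given one imposes two conditions. So a general member is a section, of self-intersection $\Sigma^2+2N>0$, and is very free. The members contained in $\rho^{-1}(G)$ form an open subset of the linear system, and we have just seen that this subset is not empty. This proves the theorem when $E(K)$ is infinite.
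\par\medskip
Suppose next that $E(K)$ is finite. Here we use the fact, due to Ito~\cite{It}, that $X$ is a purely inseparable base change of a rational elliptic surface. We recall the argument, because we need to know one of the singular fibres.

Let $n_m$ and $n_a$ be the numbers of multiplicative and additive fibres. The exceptional curves of $X\to W$ span a lattice of rank $20$, and the Euler numbers of the fibres add up to $24$. Hence $n_m+2n_a=4$. We will use the following fact here and again in Section~\ref{sec:infinity}:
\begin{equation}\label{eq:three}
\text{for $p\ge5$, an elliptic $K3$ surface has at least three singular fibres.}
\end{equation}
Indeed, otherwise the $\ell$-adic monodromy, being tame, would be abelian. Then $j$ would be constant by Igusa~\cite{Ig}, and each singular fibre would have Euler number at most $10$, so that the total could not be $24$.

It follows that $n_m>0$, and so $j$ is not constant. Write $E=E_1^{(q)}$, where $q$ is a power of $p$ and $j(E_1)\notin K^p$. The curve $E_1$ has the same conductor as $E$, of degree $4$. By Szpiro's inequality~\cite{PeS}, its minimal discriminant has degree at most $6(4-2)=12$. So its minimal model $X_1$ is a rational surface, and $q\ge5$. If $n_a=0$, then $24=12q$, which is impossible. Hence $X_1$ has one additive fibre and two fibres $\mathrm I_a$ and $\mathrm I_b$, with $q(a+b)\le22$. If $a,b\ge2$, then $a=b=2$ and $q=5$. In that case the additive fibre is of type $\mathrm{IV}$ on $X$ and of type $\mathrm{IV}^*$ on $X_1$. But $E_6+2A_1$ does not embed in $E_8$, because its discriminant is not a square. Therefore $X_1$ has a fibre of type $\mathrm I_1$.

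Let $G_1$ be the identity component of the N\'eron model of $E_1$. Let $Y_1$ be the surface obtained from the Weierstrass model of $E_1$ by contracting the zero section. The fibre of type $\mathrm I_1$ gives a nodal rational curve $C_1\subset(Y_1)_\reg$ with $-K_{Y_1}C_1=1$. As in~\cite{BHT}, we glue three copies of its normalization into a chain $C'$, each time identifying points that lie on different branches of the node. The resulting map $f:C'\to(Y_1)_\reg$ is unramified. Its normal sheaf $\omega_{C'}\otimes f^*\omega_{Y_1}^{-1}$ has degrees $0,1,0$ on the three components, so it is globally generated and its $H^1$ vanishes. Hence $f$ deforms to an unramified map from $\P^1$ with normal bundle $\OO(1)$, and this map is very free.

A general deformation of it avoids any given finite set of points~\cite[II.3.7]{Ko}. We thus obtain a very free curve in $G_1$. The Frobenius isogeny $E_1\to E$ extends to a dominant morphism $G_1\to G$ by the N\'eron mapping property. Resolving $X_1\dashrightarrow W$ by blow-ups outside $G_1$, we obtain $S$ and $\rho$.
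\qed
\begin{remark}
A supersingular $K3$ surface with $\sigma=10$ is a nontrivial torsor over the Jacobian of any of its elliptic fibrations. The Brauer group of that Jacobian is killed by $p$, so the class of the torsor is not $p$ times another class in this group. Hence the construction of Section~\ref{sec:twists} gives no map like $\varphi$ onto such a surface.
\end{remark}

\section{The fibre at infinity}\label{sec:infinity}
Rudakov and Shafarevich~\cite{RS3} proved that, for $p\ge5$, a supersingular $K3$ surface over $k((s))$ acquires a smooth proper model after a finite extension; see also~\cite[Section~5]{BL1}. We apply this to $\XX_\eta$ with $s=1/t$. Let $K'$ be a finite extension of $k((1/t))$ over which such a model exists. Let $X_\infty$ be its special fibre, which is a $K3$ surface, and let $w$ be the corresponding valuation of the function field of $\XX_{K'}$.

Since $X_\infty$ is not birationally ruled, $w$ is invariant under every automorphism of $\XX_{K'}$. For this see~\cite{MM}, or~\cite[Proposition~2.2]{Ma} if the model is only an algebraic space. We also have $w(t)<0$. By the uniqueness of $v$, Claim~\ref{claim:infinity} is therefore a consequence of the following.
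\begin{proposition}\label{prop:w}
The valuation $w$ is trivial on $M=\varphi^*k(W)$.
\end{proposition}
\begin{proof}
Let $w_0$ be the restriction of $w$ to $K'(u)$, and let $\OO_0$ be its valuation ring. The residue field of $w$ has transcendence degree $2$ over $k$, and each of the two steps $K'\subset K'(u)\subset K'(\XX_{K'})$ contributes at most $1$. So the residue field of $w_0$ is transcendental over $k$. After enlarging $K'$, we may assume that $w_0$ is the Gauss valuation for a coordinate $u'$ obtained from $u$ by a fractional linear transformation over $K'$. Its residue field is then $k(u')$.
\par\medskip
Let $C$ be the generic fibre of $u:\XX_{K'}\to\P^1_{K'}$, a torsor under $E$, and let $\CC$ be its minimal regular model over $\OO_0$. The valuation $w$ is defined by a component of the special fibre on some blow-up of $\CC$. It cannot be an exceptional curve, since $X_\infty$ is not ruled. So it is a component $\Gamma$ of the special fibre of $\CC$ itself.

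The relative canonical class of $\CC$ has degree $0$ on $\Gamma$. By adjunction, $\deg\omega_\Gamma=\Gamma^2\le0$. If $\Gamma^2<0$, or if $\Gamma$ is not normal, then the normalization of $\Gamma$ is a conic over its field of constants. In that case $X_\infty$ would be ruled by Tsen's theorem. Hence $\Gamma$ is a regular curve of arithmetic genus one, and the special fibre of $\CC$ is a multiple of $\Gamma$. The field of constants of $\Gamma$ is purely inseparable over $k(u')$, because the special fibre is geometrically connected. Since $p\ge5$, the curve $\Gamma$ is smooth over that field. Thus $\Gamma$ is the generic fibre of an elliptic fibration on $X_\infty$.

For a prime $\ell\ne p$, the specialization map between the geometric cohomology groups
\begin{equation}\label{eq:sp}
H^1(\overline\Gamma,\Q_\ell)\to H^1(\overline C,\Q_\ell)=H^1(\overline E,\Q_\ell)
\end{equation}
is injective. Indeed, over the strict henselization of $\OO_0$, the fundamental group of $C$ maps onto $\pi_1(\CC)=\pi_1(\overline\Gamma)$ by normality, and the image of $\pi_1(\overline C)$ has finite index because $C$ has a point over a finite extension. Both sides of~\eqref{eq:sp} have dimension $2$. So it is an isomorphism, and it is equivariant for the decomposition group of $w_0$.
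\par\medskip
Suppose that $w_0$ is nontrivial on $k(u)$. After a change of the coordinate $u$ over $k$, we have $w_0(u)>0$. The henselization of $K'(u)$ at $w_0$ then contains the henselization of $k(u)$ at $u=0$. Since $p\ge5$, the local monodromy of $E$ at $u=0$ is tame, so it becomes trivial when we adjoin the roots $u^{1/n}$ with $p\nmid n$. Write $u=ce$ with $c\in K'$ and $w_0(e)=0$. The residue $\bar e\in k(u')$ is a rational function of degree at most $1$. By~\eqref{eq:sp}, the monodromy of $\Gamma$ becomes trivial when we adjoin the roots $\bar e^{1/n}$ with $p\nmid n$. It is therefore ramified at no more than two points. An elliptic $K3$ surface has no multiple fibres, so by the criterion of N\'eron--Ogg--Shafarevich the fibration on $X_\infty$ has at most two singular fibres. This contradicts~\eqref{eq:three}.

Hence $K=k(u)$ is contained in $\OO_0$. Choose a finite extension $K_1$ of $K'(u)$ over which $C$ has a point, and use this point to identify $C_{K_1}$ with $E_{K_1}$. Extend $w$ to a valuation $w_1$ of $K_1(E)$, and let $\OO_1$ be the valuation ring of its restriction to $K_1$. Then $E\times_K\Spec\OO_1$ is a smooth proper model of $E_{K_1}$. The residue field of $w_1$ is the function field of a curve dominating $\Gamma$, and such a curve is not geometrically rational. So $w_1$ is the valuation of the special fibre of this model.

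Under our identification, $\varphi$ has the form $x\mapsto px+x_0$ with $x_0\in E(K_1)=E(\OO_1)$. It therefore extends to a finite surjective endomorphism of the smooth model, which maps the generic point of the special fibre to itself. That point lies over the generic point of $E$. Hence $w_1$ vanishes on $\varphi^*h$ for every nonzero $h\in K(E)=k(W)$.
\end{proof}
\begin{remark}
The proof shows that $\varphi$ specializes to a dominant rational map $X_\infty\dashrightarrow X$. This is all that we need to know about the fibre at infinity, whose interpretation is raised as a question in the introduction of~\cite{BL1}.
\end{remark}

\end{document}
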